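# Classification of the symmetric designs admitting a flag-transitive automorphism group with alternating socle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-trivial symmetric $2$-$(v,k,\lambda)$ designs admitting a flag-transitive automorphism group with socle $A_n$ are classified, with no assumption on the parameters and without assuming point-primitivity. For arbitrary $2$-designs, such a group is shown to be point-primitive when $n\ge 10$, and the designs are determined for all sufficiently large $n$.

## 1. Introduction and Main Results

A $2$-$(v,k,\lambda)$ *design* $\mathcal D$ consists of $v$ points and a set of $k$-subsets of points, the *blocks*, such that any two distinct points lie in exactly $\lambda$ blocks. All designs here are *non-trivial*, that is, $2<k<v-1$. The number of blocks on a point is denoted by $r$, and $\mathcal D$ is *symmetric* if $r=k$. A *flag* is an incident point-block pair, and $G\le \mathrm{Aut}(\mathcal D)$ is *flag-transitive* if it has one orbit on flags.

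The classification of the flag-transitive designs has mostly proceeded one family of parameters at a time. For instance, Montinaro [Mo], continuing [MF], settled the almost simple case for the $2$-$(k^2,k,\lambda)$ designs with $\lambda\mid k$. There the hypothesis on the parameters forces primitivity, and it forces every non-trivial subdegree to be divisible by a number larger than $\sqrt v$. For arbitrary parameters both conclusions are lost.

The groups with alternating socle have also been treated under hypotheses of this kind. The linear spaces are due to Delandtsheer [De], and the non-symmetric designs with $(r,\lambda)=1$ to Zhou and Wang [ZW]. Point-primitive symmetric designs were handled for $\lambda=2$ in [OR], for $\lambda=3$ in [ZD], for $\lambda=4$ in [DZ], for $(k,\lambda)=1$ in [ZGZ] and for $\lambda\le100$ in [ZTZ]. Imprimitive quasiprimitive groups were studied for $\lambda\le 100$ in [ZZ]. By contrast, the point-primitive symmetric designs with sporadic socle are known for every $\lambda$ [TZ].

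In this paper all of these restrictions are removed in the symmetric case.

**Theorem 1.1.** *Let $\mathcal D$ be a symmetric design admitting a flag-transitive automorphism group $G$ with socle $A_n$, $n\ge5$. Then one of the following holds:*

1. *$\mathcal D$ is the $2$-$(15,7,3)$ design of points and planes of $PG_3(2)$, and $G\cong A_7$ or $A_8$.*
2. *$\mathcal D$ is the complementary $2$-$(15,8,4)$ design, and $G\cong S_5,A_6,S_6,A_7$ or $A_8$.*
3. *$\mathcal D$ is the $2$-$(35,18,9)$ design of Example 2.2, and $G\cong A_7,S_7,A_8$ or $S_8$.*

*All these cases occur. The group $G$ is point-imprimitive only when $G\cong S_5$.*

Most of the proof does not use symmetry, and it yields the following result. A *bisection* of a set is a partition into two parts of equal size.

**Theorem 1.2.** *Let $\mathcal D$ be any $2$-design admitting a flag-transitive automorphism group $G$ with socle $A_n$, $n\ge10$, and let $I=\{1,\dots,n\}$.*

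1. *$G$ is point-primitive. The points are the $s$-subsets of $I$ for some $s<n/2$, or $n\le34$ and they are the bisections of $I$.*
2. *There is an effectively computable constant $n_0$ such that, for $n\ge n_0$, either $\mathcal D$ consists of all the $k$-subsets of $I$, or $\mathcal D$ arises from an edge-transitive graph as in Example 2.3.*

We do not optimize $n_0$, and we do not list the non-symmetric designs with $n<n_0$.

The proof is outlined as follows. The usual divisibility condition on the subdegrees bounds $k$ from below (Lemma 3.1). An exact formula for the angle between the vectors fixed by a point-stabilizer and those fixed by a block-stabilizer bounds $k$ from above by a polynomial in $n$ (Lemma 3.3). This second bound replaces the hypotheses on $\lambda$. Together with Lemma 3.2, which replaces primitivity, these bounds determine the point-stabilizer in Sections 4 and 5. The two theorems are then proven in Sections 6 and 7.

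## 2. Examples

Let $n=s+u$ with $s\le u$. Let $A^{(i)}$ be the adjacency matrix of the relation $|x\cap y|=s-i$ on the $s$-subsets of $I$. By [Del], its eigenvalues are
$$E_i(t)=\sum_e(-1)^e\binom te\binom{s-t}{i-e}\binom{u-t}{i-e},\qquad 0\le t\le s, \tag{2.1}$$
where $t=0$ corresponds to the constant functions. If $s=u$ and $i\le s/2$, the relation induced on bisections has the eigenvalues $E_i(t)$ with $t$ even, halved when $i=s/2$.

The first two examples are well known.

**Example 2.1.** The groups $A_8\cong GL_4(2)$ and $A_7$ have two classes of subgroups of index $15$. These are the stabilizers of the points and of the planes of $PG_3(2)$. A plane-stabilizer has point-orbits of lengths $7$ and $8$, so both groups are flag-transitive on the $2$-$(15,7,3)$ design and on its complement.

The complement can also be described on the pairs from a $6$-set, with blocks $\{y:|x\cap y|=1\}$. The groups $S_6$, $A_6$ and $PGL_2(5)\cong S_5$ are $3$-transitive on the $6$-set, so they are flag-transitive. The last one is point-imprimitive (see [PZ]).

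**Example 2.2.** Take as points the bisections of an $8$-set. For each point $x$, take as a block the set of the $18$ bisections which halve both parts of $x$. By (2.1) the non-principal eigenvalues are $\pm3$, so this is a symmetric $2$-$(35,18,9)$ design. Equivalently, the points are the triples from a $7$-set and the blocks are the sets $\{y:|x\cap y|=1\}$. The groups $A_7,S_7,A_8,S_8$ are flag-transitive.

**Example 2.3.** Let $G$ be $A_n$ or $S_n$. Let $\Gamma$ be a graph on $I$ with $k$ edges, where $2<k<\binom n2-1$ and isolated vertices are allowed. Suppose that the stabilizer of $\Gamma$ in $G$ is edge-transitive. Take as points the pairs from $I$, and as blocks the $G$-images of the edge set of $\Gamma$.

The group $G$ has two orbits on pairs of points. Hence this flag-transitive structure is a $2$-design if and only if each edge of $\Gamma$ meets exactly
$$2(n-2)\,\frac{k-1}{\binom n2-1}=\frac{4(k-1)}{n+1}$$
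other edges. A cycle of length $(n+3)/2$ is an instance for each odd $n\ge5$ and $G=S_n$.

## 3. Preliminary Reductions

From now on $G$ is flag-transitive on $\mathcal D$, with socle $X\cong A_n$. We fix a flag $(x,B)$ and put $H=G_x$ and $K=G_B$. Write
$$\frac{k-1}{v-1}=\frac hg,\qquad (g,h)=1,\quad 0<h<g .$$
Thus $gk=hv+g-h$.

The first two lemmas rest on standard counts; compare [Da], [Zi], [DP] and [Mo, Lemma 3.2].

**Lemma 3.1.** *The following hold:*

1. *If $E$ is an $H$-invariant set of points and $x\notin E$, then $|B\cap E|=h|E|/g$. In particular, $g$ divides $v-1$ and $|H|$.*
2. *For each prime $p\mid g$, the group $H$ contains the normalizer of a Sylow $p$-subgroup of $G$.*
3. *$k$ divides $(g-h)|H|$, and $|G|<g(g-1)|H|^2$.*
4. *If $\mathcal D$ is symmetric, then $g\mid k$ and $k\mid |H|$.*

*Proof.* Count the pairs $(y,B')$ with $y\in E$ and $x,y\in B'$. This gives $\lambda|E|=r|B\cap E|$, and (1) follows since $\lambda/r=h/g$.

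If $p\mid g$, then $p\nmid v$, so $H$ contains a Sylow $p$-subgroup $P$ of $G$. By (1), $x$ is the only point fixed by $P$. This proves (2).

The integer $k$ divides both $|G|=v|H|$ and $hv+g-h$, and $v<gk$. This proves (3). Finally, (4) follows from $\lambda=kh/g$ and $k=r=|H:H\cap K|$. ∎

Let $H\le M<G$, and put $c=|M:H|$ and $d=|G:M|$. The $d$ images of $x^M$ partition the point set, and we call them *classes*. Choose some $M$-invariant sets of classes, none containing $x^M$. Let $\gamma$ be the greatest common divisor of their sizes and of $d-1$.

**Lemma 3.2.** *The following hold:*

1. *$g$ divides $c-1$ and $\gamma$.*
2. *The number $k'$ of classes meeting $B$ divides $k$. Moreover, $k'=1+j(d-1)/\gamma$ for some integer $j$ with $0<j<\gamma$, and $k'$ divides $(\gamma-j)|M|$.*
3. *If $c>1$, then $g<c\le(g-1)(\gamma-1)$.*

*Proof.* By Lemma 3.1(1), $g$ divides $c-1$. It also divides $ce$ for each of our sets of $e$ classes. This gives (1).

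Every class meeting $B$ contains $\ell=1+h(c-1)/g$ of its points, so $k=\ell k'$. Our set of $e$ classes contains $hce/(g\ell)$ classes meeting $B$. Hence $j=hc\gamma/(g\ell)$ is an integer, and $k'=1+j(d-1)/\gamma$. Since $g\ell=hc+g-h$, we have
$$g\ell(\gamma-j)=\gamma(g-h)>0 .$$
Thus $j<\gamma$ and $g\ell\le\gamma(g-h)$. It follows that $hc\le(g-h)(\gamma-1)$, which gives (3). Finally, $k'$ divides both $d|M|$ and $jd+\gamma-j$, so it divides $(\gamma-j)|M|$. ∎

In particular $d\neq2$. As $G/X$ is an elementary abelian $2$-group, **$X$ is point-transitive**.

The next identity is a form of the equations for tactical decompositions in [Dem]. We will use it together with the fact that the terms on its left-hand side have small denominators. Put
$$\theta=\frac{v-k}{k(v-1)},\qquad\text{so that}\qquad \theta<\frac1k\quad\text{and}\quad\frac1\theta=1+\frac{hv}{g-h}>\frac v{g-1}.$$

**Lemma 3.3.** *Let $G$ act transitively on a set $\Omega$, and let $O_1,O_2,\dots$ be the $K$-orbits on $\Omega$. Let $E$ be a non-empty proper $H$-invariant subset of $\Omega$. Write $\rho=|E|/|\Omega|=\alpha/\beta$, with $\alpha,\beta$ positive integers. Then*
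$$\sum_i\frac{(|E\cap O_i|-\rho|O_i|)^2}{|O_i|}=\theta\,|E|(1-\rho). \tag{3.1}$$
*Consequently, the following hold:*

1. *$K$ is intransitive on $\Omega$.*
2. *$(|E\cap W|-\rho|W|)^2\le\theta\,|E|\,|W|$ for every $K$-invariant subset $W$ of $\Omega$.*
3. *$v<\frac14(g-1)\,|\Omega|^2\,\alpha(\beta-\alpha)$.*

*Proof.* Let $f=1_E-\rho\in\mathbb R^\Omega$, so that $\|f\|^2=|E|(1-\rho)$. For a point $y=x^t$ put $f_y=f^t$. This is well defined because $H$ fixes $f$.

The function $\sum_yf_y$ is $G$-invariant and has sum zero, so it vanishes. Since $\langle f,f_y\rangle$ is constant on the $H$-orbits of points $y$, Lemma 3.1(1) gives
$$\sum_{y\in B}\langle f,f_y\rangle=\|f\|^2+\frac{k-1}{v-1}\sum_{y\ne x}\langle f,f_y\rangle=\frac{v-k}{v-1}\|f\|^2 .$$
As $K$ is transitive on $B$, the function $F=\frac1k\sum_{y\in B}f_y$ therefore satisfies $\|F\|^2=\theta\|f\|^2$. On the other hand, $F$ is the average of the $K$-images of $f$. So it takes the value $|E\cap O_i|/|O_i|-\rho$ on $O_i$. This proves (3.1).

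Assertion (1) follows from $\theta>0$, and (2) follows from the Cauchy–Schwarz inequality.

The numbers $|E\cap O_i|-\rho|O_i|$ lie in $\beta^{-1}\mathbb Z$, have sum zero, and are not all zero. At least two of them are therefore non-zero, so the left-hand side of (3.1) is at least $4/(\beta^2|\Omega|)$. Hence $1/\theta\le|\Omega|^2\alpha(\beta-\alpha)/4$, which gives (3). ∎

We use the following known results. Facts about subgroups of alternating and symmetric groups of small degree are taken from [At] and [DM, Appendix B].

**Lemma 3.4.** *In (1)–(3), let $Y$ be a primitive group of degree $m$ not containing $A_m$.*

1. *(Jordan; see [DM, §3.3].) $Y$ contains no cycle of prime length $p\le m-3$. If $m\ge9$, it contains no double transposition.*
2. *([Jo].) If $Y$ contains a cycle of prime length $p$, then one of the following holds:*
   - *$m=p$, and $Y\le AGL_1(p)$, or $PGL_e(q)\le Y\le P\Gamma L_e(q)$ with $m=(q^e-1)/(q-1)$, or $Y$ is $PSL_2(11)$, $M_{11}$ or $M_{23}$;*
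   - *$m=p+1$, and $Y$ is affine, or $PSL_2(p)\le Y\le PGL_2(p)$, or $Y$ is $M_{11}$, $M_{12}$ or $M_{24}$;*
   - *$m=p+2$, and $PGL_2(p+1)\le Y\le P\Gamma L_2(p+1)$.*
3. *([Ma].) If $m>24$, then $|Y|<2^m$.*
4. *([DM, Theorem 5.2A].) Let $m\ge9$, $t\le m/2$ and $(m,t)\ne(9,4)$. A subgroup of $A_m$ of index less than $\binom mt$ is either the stabilizer of a bisection, or lies between the pointwise and the setwise stabilizer of a set of fewer than $t$ points.*
5. *([LPS].) $AGL_1(p)$ is maximal in $S_p$ for every prime $p\ge5$.*

In Sections 4 and 5 we assume $n\ge7$. Thus $G$ is $A_n$ or $S_n$, and it acts on $I$. The design need not be symmetric.

## 4. The case where $H$ is transitive on $I$

The primitive subgroups are dealt with by Lemma 3.1(3). For the imprimitive ones we apply Lemma 3.3 to the action on pairs.

**Lemma 4.1.** *If $H$ is primitive on $I$, then $n\le9$. Moreover, either $v=120$ and $5\nmid|H|$, or $v=15$ and $G$ is $A_7$ or $A_8$.*

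*Proof.* Assume that $n\ge9$, and let $p$ be a prime divisor of $g$. By Lemmas 3.1(2) and 3.4(1), $p$ is odd, $H$ contains a $p$-cycle, and $p\ge n-2$. If both $n$ and $n-2$ were prime divisors of $g$, then $n-1$ would be a power of $2$ by Lemma 3.4(2). This would force $n=5$. Hence $g=p\le n$.

We now apply the inequality $|G|<g(g-1)|H|^2$. It fails for $n\ge25$ by Lemma 3.4(3). For $10\le n\le24$, the groups of Lemma 3.4(2) which satisfy it are $PSL_3(3)$ with $n=13$, and subgroups of $M_n$ with $n=11,12$. In all these cases $G=A_n$.

For $PSL_3(3)$ we have $v=554400\not\equiv1\pmod{13}$, which is impossible. Otherwise take $M=M_n$, so that $d=2520$ and $\gamma=11$. Then $k'$ is one of
$$230,\ 459,\ 688,\ 917,\ 1146,\ 1375,\ 1604,\ 1833,\ 2062,\ 2291 ,$$
and none of these divides $12!$.

Thus $n\le9$. The order of $H\cap X$ is $7$, $21$ or $168$ for $n=7$. It is $56$, $168$ or $1344$ for $n=8$, and $504$ or $1512$ for $n=9$. So $v\in\{15,120,360\}$ and $5\nmid|H|$. The value $360$ is excluded, since $359$ is a prime not dividing $|H|$. If $v=15$, then $H\cap X$ is self-normalizing in $S_n$, so $G=X$. ∎

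Suppose now that $H$ preserves a partition of $I$ into $b\ge2$ parts of size $a\ge2$. Let $M$ be the stabilizer of this partition in $G$. Then
$$d=\prod_{i=2}^b\binom{ia-1}{a-1}.$$
The partitions obtained by exchanging two points of different parts form an $M$-invariant set. Its size is $a^2\binom b2$ if $a\ge3$, and $b(b-1)$ if $a=2$.

Apply Lemma 3.3(3), with $\Omega$ the set of pairs from $I$ and $E$ the set of pairs lying in a part. Here $\rho=(a-1)/(n-1)$, and we obtain
$$d<(\gamma-1)R,\qquad\text{where }R=\tfrac14\tbinom n2^2(a-1)(n-a). \tag{4.1}$$

**Lemma 4.2.** *If $b\ge3$, then $a=b=3$.*

*Proof.* Let $\gamma$ be the greatest common divisor of $d-1$ and the size just computed. Then $\gamma<n^2/2$ and $R<n^6/72$, so $d<n^8/144$.

This inequality fails for $(a,b)=(2,10),(3,6),(4,5),(5,4),(8,3)$. Starting from these pairs, $d/n^8$ increases with $b$, and it increases with $a$ when $a\ge3$. The remaining pairs other than $(3,3)$ are listed below.

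| $(a,b)$ | $d$ | $\gamma$ | $R$ | $k'$ |
|---|---|---|---|---|
| $(2,7)$ | 135135 | 2 | 24843 | |
| $(2,8)$ | 2027025 | 8 | 50400 | |
| $(2,9)$ | 34459425 | 8 | 93636 | |
| $(3,5)$ | 1401400 | 9 | 66150 | |
| $(4,4)$ | 2627625 | 8 | 129600 | |
| $(7,3)$ | 66512160 | 49 | 926100 | |
| $(6,3)$ | 2858856 | 1 | | |
| $(2,4)$ | 105 | 4 | | 27, 53, 79 |
| $(2,5)$ | 945 | 4 | | 237, 473, 709 |
| $(2,6)$ | 10395 | 2 | | 5198 |
| $(4,3)$ | 5775 | 2 | | 2888 |
| $(3,4)$ | 15400 | 9 | | $1+1711j$, $1\le j\le8$ |
| $(5,3)$ | 126126 | 25 | | $1+5045j$, $1\le j\le24$ |

The first six lines violate (4.1), and the seventh violates $g\mid\gamma$. In the next five lines, no admissible value of $k'$ divides $n!$.

In the last line $k'$ is prime to $5$, so it divides $(25-j)2^{10}3^4$ by Lemma 3.2(2). The $\{2,3\}$-part of $k'$ is then larger than $210$, so $16\mid k'$ or $27\mid k'$. This gives $j=3,7$ or $19$. The corresponding values of $k'$ are divisible by $43$, $109$ and $1997$ respectively, so they do not divide $15!$. ∎

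**Lemma 4.3.** *Suppose that $H$ is transitive and imprimitive on $I$, and that $n\ne9$. Then $H$ is the full stabilizer in $G$ of a bisection, and $n\le34$.*

*Proof.* By Lemma 4.2, $H$ preserves a bisection and no finer uniform partition with parts of size at least $2$. Hence $a=n/2\ge4$, and the stabilizer in $H$ of a part induces a primitive group $Y$ on that part.

The non-trivial subdegrees on bisections are $\binom ai^2$ for $0<i<a/2$, together with $\frac12\binom a{a/2}^2$ when $a$ is even. Let $\gamma$ be their greatest common divisor. As $\gamma>1$, the integer $a$ is a power of a prime $p$, and $\gamma$ divides $p^2$. Inequality (4.1) fails for $a\ge19$, so $a\le17$.

If $p=2$, then $\gamma=2$, and $c=1$ by Lemma 3.2(3).

Let $p$ be odd, and let $P$ be a Sylow $p$-subgroup of $G$ with $N_G(P)\le H$. Then $Y$ contains the normalizer of a Sylow $p$-subgroup of $S_a$. In particular, $Y$ contains a $p$-cycle and an odd permutation. By Lemma 3.4(1),(5), either $Y=S_a$, or $a=p$ and $Y=AGL_1(p)$.

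Suppose that $Y=S_a$. Since $H$ contains $p$-cycles supported on either part, it contains $A_a\times A_a$. Hence $H=M$ by the Frattini argument.

Suppose that $Y=AGL_1(p)$. Then $H=N_G(P)$ and $c=((p-2)!)^2$. Since $c\le(p^2-1)^2$, we obtain $p=5$, $c=36$, $g=5$ and $v=4536$. So $k$ is $908$, $1815$, $2722$ or $3629$. None of these divides $10!$, a contradiction. ∎

## 5. The case where $H$ is intransitive on $I$

The aim of this section is to show that $H$ is the full stabilizer of a subset, apart from two small cases. We play the upper bounds for $c$ against the minimal indices of subgroups of symmetric groups.

Suppose that $H$ preserves a subset $S$ of $I$ of size $s\le n/2$. Put $U=I\setminus S$ and $u=|U|$, and let $M$ be the stabilizer of $S$ in $G$. We take
$$\gamma=\gcd\left\{\tbinom si\tbinom ui:1\le i\le s\right\}.$$
This number divides $su$ and $\binom us$. Since $\gamma>1$, we have $s<u$. Lemma 3.3(3), applied to $\Omega=I$, gives
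$$c\binom ns<\tfrac14(g-1)\,n^2su. \tag{5.1}$$

**Lemma 5.1.** *If $s=1$, then either $H=M$, or $(n,v,g)=(7,70,3)$, or $(n,v)=(8,120)$ and $5\nmid|H|$.*

*Proof.* Suppose that $c>1$. Here $\gamma=u$ and $c=|A_u:H\cap X|$. By Lemma 3.2, $g$ divides both $u$ and $c-1$, and $c\le(g-1)(u-1)$.

If $u\ge9$, then $c<\binom u3$. By Lemma 3.4(4), $c$ is $u$, $\binom u2$ or $u(u-1)$. As $g$ divides $u$ and $c-1$, we must have $c=\binom u2$ and $g=2$. This contradicts the bound on $c$.

For $u=6,7,8$, the indices $c\le(u-1)^2$ of proper subgroups of $A_u$ are respectively
$$\{6,10,15,20\},\qquad\{7,15,21,35\},\qquad\{8,15,28,35\}.$$
The above conditions leave only $(u,c,g)=(6,10,3)$ and $(7,15,7)$. ∎

**Lemma 5.2.** *If $H$ fixes no point of $I$, then it has at most two orbits on $I$.*

*Proof.* Suppose the contrary. Let $s\le t$ be the lengths of two shortest orbits, with $S$ the first of them. Apply Lemma 3.2(1) to the stabilizer of these two orbits.

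Exchanging whole parts shows that $s<t<n-s-t$. Exchanging one point, or $s$ points, between the two orbits shows that $g$ divides $st$ and $\binom ts$.

Now apply Lemma 3.2(3) to $M$. We obtain $\binom ut\le c<(g-1)su$, where $u\ge2t+1$. Therefore
$$\frac1t\binom{2t}{t-1}\le\frac1u\binom ut<s(g-1).$$
For $t=3,4,5,6$ the left-hand side equals $5,14,42,132$, while the right-hand side is at most $4,10,27,56$. For $t\ge7$ the left-hand side exceeds $t^3>s(g-1)$. This is a contradiction in each case. ∎

**Lemma 5.3.** *If $S$ and $U$ are the orbits of $H$ and $s\ge2$, then $H=M$.*

*Proof.* Suppose that $c>1$. Then $c\ge3$ and $\gamma\ge3$ by Lemma 3.2(3). Since $\gamma=2$ for $(s,u)=(3,4)$, we have $u\ge5$.

By Lemma 3.1(2), the group induced by $H$ on either orbit contains the normalizer of a Sylow $p$-subgroup of the symmetric group on that orbit. In particular it contains an odd permutation. If both induced groups were symmetric, then Goursat's lemma would give $A_u\le H$ and $c\le2$.

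Hence, on one orbit, of length $m\in\{s,u\}$, the induced group lies in a transitive maximal subgroup $Y\ne A_m$ of $S_m$. Let $d_1=|S_m:Y|$, and let $\gamma_1$ be the greatest common divisor of the non-trivial subdegrees of $S_m$ on the cosets of $Y$. Applying Lemma 3.2(1) to the preimage of $Y$ in $M$, we obtain
$$d_1\mid c\qquad\text{and}\qquad g\mid\gamma_1 .$$
The possibilities are as follows, where Lemma 3.4(4) is used for $m\ge11$.

| $m$ | possibilities |
|---|---|
| $4$ | $(d_1,\gamma_1)=(3,2)$ |
| $5$ | $(d_1,\gamma_1)=(6,5)$ |
| $6$ | $(d_1,\gamma_1)=(6,5),(10,9),(15,2)$ |
| $7,\ 8,\ 9$ | $d_1\ge120,\ 35,\ 280$ respectively |
| $10$ | $(d_1,\gamma_1)=(126,25)$, or $d_1\ge945$ |
| $11,\ 12$ | $d_1\ge462$ |
| $\ge13$ | $d_1>3m^2$ |

*Assume that $m=u\ge6$.* By (5.1), $c<(sun)^2/\left(4\binom ns\right)$. For fixed $u$, replacing $s$ by $s+1$ multiplies this bound by $(s+1)^3(n+1)/(s^2n^2)$, which is less than $1$. Taking $s=2$, we obtain
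$$c<\frac{2u^2(u+2)}{u+1}.$$
This excludes $u=7$, $u=9$ and $u\ge11$.

For $u=6,8,10$, direct computation gives $\gamma\le3,4,15$ respectively. In the first two cases $c\le(\gamma-1)^2<d_1$. In the third case $d_1=126$, so $g=5$ and $c\le56$. All three cases are impossible.

*Assume that $m=u=5$.* Then $g=5$, and $\gamma=10,5,5$ for $s=2,3,4$ respectively. The index $c$ is a multiple of $6$, is congruent to $1$ modulo $5$, divides $|M|$, and is at most $4(\gamma-1)$. Hence $c=6$, and $v=126,336$ or $756$.

Each of the twelve values $k=1+h(v-1)/5$ has a prime divisor larger than $n$, except $k=135$. In that case $h=2$ and $|H|$ divides $120$, which contradicts Lemma 3.1(3).

*Assume that $m=s$.* If $s=4$, then $g=2$ and $c\ge3$, so (5.1) forces $n=9$. But then $\gamma=5$, a contradiction.

If $s\ge5$, then (5.1) and $c>g$ give $\binom ns<n^2su/4$. For $s=5$ we have $g=5$, so $5\mid\binom u5$. Thus $u\ge25$, and the inequality fails. For $s\ge6$ and $n\ge14$ it fails because $\binom n6>n^4/16$. Finally, if $(s,u)=(6,7)$, then $\gamma=7$ is prime to $\gamma_1$. This completes the proof. ∎

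The results of the last two sections are summarized as follows.

**Proposition 5.4.** *If $n\ge7$, then one of the following holds:*

1. *$H$ is the full stabilizer of an $s$-subset of $I$, with $1\le s<n/2$.*
2. *$H$ is the full stabilizer of a bisection of $I$, and $n\le34$.*
3. *$G$ is $A_7$ or $A_8$, $v=15$, and $H$ is primitive on $I$.*
4. *$n\le9$, and one of the following holds: $v=120$ and $5\nmid|H|$; or $(n,v,g)=(7,70,3)$; or $n=9$ and $H$ preserves a partition into three triples.*

## 6. Proof of Theorem 1.1

In this section $\mathcal D$ is symmetric. Thus $v-1$ divides $k(k-1)$, and so $v-1$ is not a prime power. The dual design has the same parameters, is flag-transitive, and has point-stabilizer $K$. We use this to show that $K$ is conjugate to $H$ in the generic cases, and then we compare eigenvalues.

**Lemma 6.1.** *If $n\le6$, then Theorem 1.1(2) holds, with $G\cong S_5$, $A_6$ or $S_6$.*

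*Proof.* Recall that $v$ divides $|X|$ and that $k$ divides $|G|/v$.

If $n=5$, then $v=15$, $k=8$ and $G\cong S_5$. Both $H$ and $K$ are Sylow $2$-subgroups of $G$, and $B$ is the unique $K$-orbit of length $8$. So $\mathcal D$ is unique, and it is as in Example 2.1.

If $n=6$, then $v\in\{15,36,40,45,120\}$. The corresponding values of $k$ are $\{7,8\}$, $\{15,21\}$, $\{13,27\}$, $\{12,33\}$ and $\{35,85\}$. As $k$ divides $1440/v$, we obtain $(v,k)=(15,8)$.

The two classes of subgroups of index $15$ in $A_6$ are interchanged by the automorphisms outside $S_6$. Hence $G\le S_6$, and we may identify the points with the pairs from $I$. The orbit lengths of $K$ are $1,6,8$ or $3,12$, according to its class. So $\mathcal D$ is as in Example 2.1. ∎

**Lemma 6.2.** *Case (4) of Proposition 5.4 does not occur.*

*Proof.* If $v=120$, then $k$ is $35$ or $85$, and so $k\nmid|H|$.

Suppose that $H$ preserves a partition into three triples. Then $d=280$, $\gamma=9$ and $k'=1+31j$ with $1\le j\le8$. None of these values divides $|S_3\wr S_3|=1296$, whereas $k'\mid k$ and $k\mid|H|$.

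If $(n,v,g)=(7,70,3)$, then $k=24$. Hence $G=S_7$ and $|H|=72$. By Lemma 3.1(2), applied to $\mathcal D$ and to its dual, both $H$ and $K$ are Sylow $3$-normalizers $S_3\wr S_2$. So $k$ is a subdegree. However, the subdegrees are $1,6,9,18,36$. ∎

*Proof of Theorem 1.1.* We may assume that $n\ge7$. In case (3) of Proposition 5.4, $B$ is an orbit of a subgroup of index $15$. So $\mathcal D$ is one of the designs of Example 2.1.

In the remaining cases, $H$ and $K$ are both transitive or both intransitive on $I$. This follows from Lemma 3.3(1), applied to $\mathcal D$ and to its dual. Apply Proposition 5.4 and Lemma 6.2 to the dual, and use $|K|=|H|$. It follows that $K$ is conjugate to $H$.

Thus the incidence matrix of $\mathcal D$ is one of the symmetric matrices described in Section 2. Each of its non-principal eigenvalues has square $k-\lambda$.

*Subsets.* Here $k=\binom si\binom ui$ for some $i$ with $1\le i\le s<u$. Also $s\ge2$, since $\mathcal D$ is non-trivial. By (2.1),
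$$E_i(1)=k\,\frac{su-in}{su}\qquad\text{and}\qquad E_i(s)=\pm\binom si .$$
Hence
$$\binom ui\,|su-in|=su. \tag{6.1}$$
If $i=1$, then $(s,u)=(2,4)$, contrary to $n\ge7$. If $i=u-1$, then $s=u-1$, and (6.1) gives $s=1$.

If $i=2$ or $i=u-2$, then $u-1$ divides $2s$. So $s=u-1$ or $s=(u-1)/2$, and (6.1) gives $(s,u,i)=(3,4,2)$, $(4,5,2)$ or $(3,7,2)$.

If $3\le i\le u-3$, then $\binom u3\le u(u-1)$. So $u\le8$, and the only solution is $(s,u,i)=(5,7,3)$.

These four solutions give $(v,k)=(35,18),(126,60),(120,63),(792,350)$. Only the first satisfies $v-1\mid k(k-1)$, and it yields Example 2.2.

*Bisections.* Let $n=2a$, and put $k_i=\binom ai^2$. Then either $k=k_i$ with $1\le i<a/2$, or $i=a/2$ and $k=k_i/2$.

Assume that $a$ is even. Then $E_i(a)=\pm\binom ai$. If $i<a/2$, this gives $\lambda=0$, which is impossible. So $i=a/2$ and $\lambda=k/2$, whence $v=2k-1$. For $a\ge6$ we have
$$k_{i-1}=\frac{2ka^2}{(a+2)^2}>k,$$
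so that $v>2k$. Hence $a=4$, and we again obtain Example 2.2.

Assume that $a$ is odd, so that $a\ge5$. Then $E_i(a-1)=\pm\binom ai\frac{a-2i}a$, and so
$$\frac{4i(a-i)}{a^2}=\frac\lambda k=\frac{k-1}{v-1}<\frac{k_i}v. \tag{6.2}$$
The ratio $k_i/(i(a-i))$ increases with $i$ up to $i_0=(a-1)/2$. Therefore (6.2) implies $k_{i_0}/v>1-1/a^2$. However, $k_{i_0-1}\ge k_{i_0}/4$, so $k_{i_0}/v\le4/5$. This is a contradiction.

Conversely, all the listed cases occur by Examples 2.1 and 2.2. This completes the proof. ∎

## 7. Proof of Theorem 1.2

For $n\ge10$, only cases (1) and (2) of Proposition 5.4 arise, and in both of them $H$ is maximal in $G$. This proves Theorem 1.2(1).

Now let $n$ be large, so that the points are the $s$-subsets of $I$. We take the base point $x$ to be $S$, and we regard $B$ as the edge set of an $s$-uniform hypergraph on which $K$ is edge-transitive. By (5.1), $\binom ns<(sun)^2/4$, and hence $s\le4$. The cases $s=1$ and $s=2$ give the designs in Theorem 1.2(2). It remains to exclude $s=3$ and $s=4$.

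For a $K$-orbit $O$ on $I$, put $\sigma=|S\cap O|$. There are at least two such orbits, by Lemma 3.3(1). Apply Lemma 3.3(2) first to $O$, and then to the set $W$ of pairs inside $O$, with $E$ the set of pairs inside $S$. This gives
$$\left(\sigma-\frac{s|O|}n\right)^2\le s\,\theta\,|O|, \tag{7.1}$$
$$\left(\binom\sigma2-\binom s2\frac{|W|}{\binom n2}\right)^2\le\binom s2\theta\,|W|. \tag{7.2}$$

**Lemma 7.1.** *If $n$ is large, then $s\ne4$.*

*Proof.* If $s=4$, then $g\le4u$, and so $\theta=O(n^{-3})$. By (7.1), every orbit has $\sigma>0$ and $|O|=\sigma n/4+O(1)$. Some orbit has $\sigma=1$ or $2$. For this orbit the left-hand side of (7.2) tends to $9/64$ or $1/4$, whereas the right-hand side tends to $0$. ∎

**Lemma 7.2.** *If $n$ is large, then $s\ne3$.*

*Proof.* Suppose that $s=3$, so that $v-1=(n-3)(n^2+2)/6$. Let $m$ be the number of edges meeting $S$ in two vertices. By Lemma 3.1(1),
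$$k=1+\frac{m(n^2+2)}{18},$$
and $m(n-4)/2$ edges meet $S$ in one vertex. In particular, $\theta<18/(mn^2)$.

We first show that $m$ is bounded. If some orbit has $\sigma=0$, then (7.1) gives $m<6$. Otherwise some orbit has $\sigma=1$. For this orbit $|O|\sim n/3$ by (7.1), and then (7.2) gives $m\le27+o(1)$.

Let $d_1,d_2,d_3$ be the degrees of the three vertices of $S$, and put $N_i=k/d_i$. Let $w$ be the number of isolated vertices. If the $i$-th vertex of $S$ lies in the orbit $O$, then $N_i=|O|/\sigma\in\frac16\mathbb Z$. Hence
$$\sum_iN_i=n-w\qquad\text{and}\qquad\sum_id_i=3+\frac{mn}2 .$$
Put
$$y_i=3d_i-\tfrac32mN_i\qquad\text{and}\qquad z_i=3d_i+\tfrac32mN_i-mn .$$
Then $z_i\in\frac14\mathbb Z$, and
$$\sum_iy_i=9+\tfrac32mw,\qquad\sum_iz_i=9-\tfrac32mw,$$
$$(z_i+mn)^2-y_i^2=18mk=m^2n^2+2m^2+18m .$$
Since $z_i+mn>0$, the last equation shows that $z_i>0$. So there are only finitely many possibilities for $(m,w,z_1,z_2,z_3)$, independently of $n$.

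For each of these possibilities we have $y_i=\pm\sqrt{2mnz_i}+O(n^{-1/2})$. Therefore
$$9+\tfrac32mw=\sqrt{2mn}\,\bigl(\pm\sqrt{z_1}\pm\sqrt{z_2}\pm\sqrt{z_3}\bigr)+O(n^{-1/2}).$$
For each choice of signs, the right-hand side tends to $0$ or to $\pm\infty$ as $n$ grows. The left-hand side is a positive constant. So the equation fails for large $n$. ∎

All the constants in this section are effectively computable. This completes the proof of Theorem 1.2. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.

[Da] H. Davies, Flag-transitivity and primitivity, *Discrete Math.* 63 (1987).

[De] A. Delandtsheer, Finite flag-transitive linear spaces with alternating socle, in *Algebraic Combinatorics and Applications*, Springer, 2001.

[Del] P. Delsarte, An algebraic approach to the association schemes of coding theory, *Philips Res. Rep. Suppl.* 10 (1973).

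[Dem] P. Dembowski, *Finite Geometries*, Springer, 1968.

[DM] J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.

[DP] A. Devillers, C. E. Praeger, Analysing flag-transitive point-imprimitive 2-designs, *Algebr. Comb.* 6 (2023), 1041–1055.

[DZ] H. Dong, S. Zhou, Alternating groups and flag-transitive 2-$(v,k,4)$ symmetric designs, *J. Combin. Des.* 19 (2011).

[Jo] G. A. Jones, Primitive permutation groups containing a cycle, *Bull. Aust. Math. Soc.* 89 (2014).

[LPS] M. W. Liebeck, C. E. Praeger, J. Saxl, A classification of the maximal subgroups of the finite alternating and symmetric groups, *J. Algebra* 111 (1987).

[Ma] A. Maróti, On the orders of primitive groups, *J. Algebra* 258 (2002).

[MF] A. Montinaro, E. Francot, On flag-transitive 2-$(k^2,k,\lambda)$ designs with $\lambda\mid k$, arXiv:2203.09254.

[Mo] A. Montinaro, Classification of the non-trivial 2-$(k^2,k,\lambda)$ designs, with $\lambda\mid k$, admitting a flag-transitive almost simple automorphism group, arXiv preprint (2022).

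[OR] E. O'Reilly-Regueiro, Biplanes with flag-transitive automorphism groups of almost simple type, with alternating or sporadic socle, *European J. Combin.* 26 (2005).

[PZ] C. E. Praeger, S. Zhou, Imprimitive flag-transitive symmetric designs, *J. Combin. Theory Ser. A* 113 (2006).

[TZ] D. Tian, S. Zhou, Flag-transitive 2-$(v,k,\lambda)$ symmetric designs with sporadic socle, *J. Combin. Des.* 23 (2015).

[ZD] S. Zhou, H. Dong, Alternating groups and flag-transitive triplanes, *Des. Codes Cryptogr.* 57 (2010).

[ZGZ] Y. Zhu, H. Guan, S. Zhou, Flag-transitive 2-$(v,k,\lambda)$ symmetric designs with $(k,\lambda)=1$ and alternating socle, *Front. Math. China* 10 (2015).

[Zi] P.-H. Zieschang, Flag transitive automorphism groups of 2-designs with $(r,\lambda)=1$, *J. Algebra* 118 (1988).

[ZTZ] Y. Zhu, D. Tian, S. Zhou, Flag-transitive point-primitive $(v,k,\lambda)$-symmetric designs with $\lambda$ at most 100 and alternating socle, *Math. Slovaca* 66 (2016).

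[ZW] S. Zhou, Y. Wang, Flag-transitive non-symmetric 2-designs with $(r,\lambda)=1$ and alternating socle, *Electron. J. Combin.* 22(2) (2015), P2.6.

[ZZ] Z. Zhang, S. Zhou, On symmetric designs with flag-transitive and point-quasiprimitive automorphism groups, *J. Combin. Des.* 32 (2024).
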